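\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\Davg}{\mathscr D_{K,h}^{\pm}(\phi)}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Low-lying zeros in the weight aspect: a short proof]
{Low-lying zeros in the weight aspect:\\ a short proof of the lower-order expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Devin, Fiorilli and S\"odergren on low-lying zeros in the even and odd families of level $1$ cusp forms with weight of size $K$. Under the Riemann Hypothesis for Dirichlet $L$-functions, and for $\supp(\hphi)\subset(-2,2)$, this theorem expands the $1$-level density to all orders in $1/\log K$. We average over the weight before estimating any prime power, which makes the Weil bound and all estimates for Bessel functions near the turning point unnecessary. The terms involving $\hphi^{(j)}(0)$ and those involving $\hphi^{(j)}(1)$ then come from a single lemma, proved by Taylor's formula. The argument also sharpens the underlying power-saving estimate.
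\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak~\cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. For holomorphic cusp forms of level $1$ and growing weight, Iwaniec, Luo and Sarnak~\cite{ILS} verified this under GRH for test functions with Fourier support in $(-2,2)$. Devin, Fiorilli and S\"odergren~\cite{DFS} refined their result to a full asymptotic expansion, assuming the Riemann Hypothesis only for Dirichlet $L$-functions. Our purpose is to give a simpler proof of that expansion.

For even $k$, let $B_k$ be the set of Hecke eigen cusp forms of level $1$ and weight $k$ with first Fourier coefficient $1$. Write $L(s,f)=\sum_n\lambda_f(n)n^{-s}$ for the $L$-function of $f\in B_k$, with central point $\frac12$. Its root number is $i^k$, and we denote its non-trivial zeros by $\frac12+i\gamma_f$. The harmonic weights and their sum are
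$$
\omega_f:=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\Big(\int_{SL_2(\Z)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy\Big)^{-1},
\qquad \Omega_k:=\sum_{f\in B_k}\omega_f.
$$
Put $e(x):=e^{2\pi ix}$, and let $\phi$ be an even Schwartz function such that $\hphi(u):=\int_\R\phi(x)e(-ux)\,dx$ has compact support. Then $\phi$ is entire, so the $1$-level density
$$
\mathcal D_k(\phi;X):=\frac1{\Omega_k}\sum_{f\in B_k}\omega_f\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log X}{2\pi}\Big)
$$
is defined whether or not the $\gamma_f$ are real. Given a non-zero function $h\geq0$ in $C_c^\infty(\R_{>0})$ and a large number $K$, set
$$
\Davg:=\frac1{H^\pm(K)}\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big)\mathcal D_k(\phi;K^2),
\qquad H^\pm(K):=\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big).
$$
Multiplying $h$ by a constant does not change $\Davg$, so \emph{we assume throughout that $\int_0^\infty h=1$}. The expected symmetry types are $SO(\text{even})$ and $SO(\text{odd})$, with densities $W^+$ and $W^-$ given by $\widehat W^+=\delta_0+\frac12\mathbf 1_{(-1,1)}$ and $\widehat W^-=\delta_0+1-\frac12\mathbf 1_{(-1,1)}$. As $\hphi$ is even, the predicted limit of $\Davg$ is
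\begin{equation}\label{eq:KS}
\int_\R\hphi\cdot\widehat W^\pm=\hphi(0)+\int_0^\infty\hphi\mp\int_1^\infty\hphi.
\end{equation}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DFS}}]\label{thm:main}
Assume the Riemann Hypothesis for Dirichlet $L$-functions. If $\phi$ is an even Schwartz function with $\supp(\hphi)\subset(-2,2)$, then for every $J\geq1$,
$$
\Davg=\int_\R\hphi\cdot\widehat W^\pm+\sum_{j=1}^J\frac{R_{j,h}\hphi^{(j-1)}(0)\pm S_{j,h}\hphi^{(j-1)}(1)}{(\log K)^j}+O_{\phi,h,J}\Big(\frac1{(\log K)^{J+1}}\Big).
$$
The constants $R_{j,h}$ and $S_{j,h}$ depend only on $j$ and $h$, and are given by \eqref{eq:R} and \eqref{eq:S}.
\end{theorem}

\begin{remark}
The constants are the same as in \cite{DFS}. With $a_h:=\int_0^\infty h(t)\log(t/4\pi)\,dt$ and $\theta(t):=\sum_{p\leq t}\log p$, the first two are
$$
R_{1,h}=a_h+1+\int_1^\infty\frac{\theta(t)-t}{t^2}\,dt,
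\qquad S_{1,h}=a_h-\gamma-\sum_p\frac{\log p}{p(p-1)}.
$$
\end{remark}

We obtain Theorem~\ref{thm:main} from the next formula, whose three terms correspond to the three terms of \eqref{eq:KS}.

\begin{theorem}\label{thm:power}
Assume the Riemann Hypothesis for Dirichlet $L$-functions. Let $1\leq\sigma<2$, and let $\phi$ be an even Schwartz function with $\supp(\hphi)\subset[-\sigma,\sigma]$. Then, with $L:=\log K$,
\begin{multline}\label{eq:power}
\Davg=\hphi(0)\Big(1+\frac{a_h}L\Big)+\frac1L\sum_p\frac{\log p}p\,\hphi\Big(\frac{\log p}L\Big)\\
\mp\frac1L\sum_{c\geq1}\frac{\mu^2(c)}{\varphi(c)}\int_0^\infty h(t)\,\hphi\Big(1+\frac{\log(ct/4\pi)}L\Big)dt+O_{\phi,h,\sigma}(K^{\sigma-2}L).
\end{multline}
\end{theorem}

Up to a change of variables, this is \cite[(6.1)]{DFS},\footnote{Statements in \cite{DFS}, \cite{FPS} and \cite{MM} are numbered as in the arXiv versions.} where the error term is $O_\eps(K^{\frac\sigma2-1+\eps}+K^{-\frac13+\eps})$.

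Our proof removes the two longest parts of the original one. The first is the treatment of higher prime powers. In \cite[Section 3]{DFS} these are discarded one weight at a time. This requires a refined bound for the remainder in the Petersson formula, which rests on the Weil bound and on uniform estimates for $J_{k-1}(x)$ around $x=k$. We average over $k$ first. The trivial bound for Kloosterman sums then shows that the mean of $\lambda_f(n)/\sqrt n$ is $O(K^{-2})$ for $2\leq n\leq K^{2\sigma}$, and it is enough to count the higher prime powers in this range.

The second is the evaluation of the transition term. In \cite[Section 6]{DFS} the integral is cut at a point depending on $K$. One piece is treated with an asymptotic formula for $\sum_{c\leq x}c\mu^2(c)/\varphi(c)$, and the other with truncated Mellin transforms and contour shifts. The sum over primes is expanded by a further argument in \cite[Lemma 4.1]{DFS}. Written as in \eqref{eq:power}, however, the two sums have the same shape: each integrates $\hphi(u+v/L)$ against a measure in $v$ which is independent of $K$, and whose Laplace transform has a simple pole at $0$. Lemma~\ref{lem:expansion} expands any such integral, with no splitting of ranges. The pole gives the Katz--Sarnak term, and the remaining Laurent coefficients give the lower-order terms.

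Apart from Stirling's formula and elementary facts about Bessel functions and Gauss sums, we quote three results: the explicit formula \eqref{eq:explicit}, the Petersson formula \eqref{eq:petersson}, and the prime number theorem under GRH \eqref{eq:GRH}. Nothing from \cite{DFS} is used. The estimates for a single weight in that paper are of separate interest, and we do not reprove them.

\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}
\item Averaging the Petersson formula over the weight is a device of Iwaniec \cite[\S5.5]{Iw}, applied to this family in \cite{ILS}. Lemma~\ref{lem:bessel} is a weak form of \cite[Lemma 5.8]{Iw} and \cite[Corollary 8.2]{ILS}, and Lemma~\ref{lem:kloosterman} is a case of \cite[Lemma 6.1]{ILS}. Both are quoted in \cite{DFS}. We include short proofs along the classical lines, and we treat the first powers of primes as in \cite{ILS,DFS}.
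\item In the level aspect, the off-diagonal term is written as an integral of $\phi$ against the series $Z(s)$ of \eqref{eq:Z} in \cite[Section 7]{ILS} and by Miller and Montague~\cite{MM}, who extract the first lower-order term from it. Fiorilli, Parks and S\"odergren expand a similar integral, predicted by the Ratios Conjecture for a symplectic family, and note in \cite[Remark 1.5]{FPS} that this could be done to any order. Lemma~\ref{lem:expansion} is a general form of that idea.
\item Sarnak observed that the sum over $c$ arising in \cite{ILS} describes a murmuration; see \cite{LD} for an account, and also \cite{KL}.
\end{enumerate}
\end{remark}

In Sections~\ref{sec:explicit} and~\ref{sec:petersson} we average the explicit formula and the Petersson formula over the weight; these steps are unconditional. Theorem~\ref{thm:power} is proved in Section~\ref{sec:density}, and Theorem~\ref{thm:main} in Section~\ref{sec:expansion}.

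\section{Explicit formula}\label{sec:explicit}

From now on the sign $\pm$ is fixed, $\phi$, $\sigma$ and $L$ are as in Theorem~\ref{thm:power}, and $K$ is sufficiently large. Implied constants may depend on $\phi$, $h$, $\sigma$ and $J$. We write
$$
\langle b_k\rangle:=\frac1{H^\pm(K)}\sum_{k\equiv3\pm1\bmod4}h\Big(\frac{k-1}K\Big)b_k,
\qquad A(n):=\Big\langle\frac1{\Omega_k}\sum_{f\in B_k}\omega_f\lambda_f(n)\Big\rangle.
$$
Thus $A(1)=1$, and the weights in the average satisfy $k\asymp K$ and $i^k=\pm1$. For fixed $g\in C_c^\infty(\R_{>0})$, the trapezoidal rule with step $4/K$ gives
\begin{equation}\label{eq:trapezoid}
\sum_{k\equiv3\pm1\bmod4}g\Big(\frac{k-1}K\Big)=\frac K4\int_0^\infty g+O_g(K^{-1}).
\end{equation}

\begin{lemma}\label{lem:explicit}
With the convention $A(p^{-1})=0$, we have
\begin{equation}\label{eq:averaged explicit}
\Davg=\hphi(0)\Big(1+\frac{a_h}L\Big)-\sum_p\sum_{\nu\geq1}\frac{A(p^\nu)-A(p^{\nu-2})}{p^{\nu/2}}\,\hphi\Big(\frac{\nu\log p}{2L}\Big)\frac{\log p}L+O(K^{-1}).
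\end{equation}
\end{lemma}

\begin{proof}
The gamma factor of $L(s,f)$ is $(2\pi)^{-s}\Gamma(s+\frac{k-1}2)$. By the Hecke relations, the coefficient of $p^{-\nu s}$ in $-\frac{L'}L(s,f)$ is $(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2}))\log p$, where $\lambda_f(p^{-1})=0$. The explicit formula (see \cite[Section 4]{ILS} or \cite[\S5.5]{IK}) therefore states that
\begin{multline}\label{eq:explicit}
\sum_{\gamma_f}\phi\Big(\frac{\gamma_fL}\pi\Big)=\frac1L\int_\R\Big(\frac{\Gamma'}\Gamma\Big(\frac k2+\frac{\pi ix}L\Big)-\log2\pi\Big)\phi(x)\,dx\\
-\sum_p\sum_{\nu\geq1}\frac{\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})}{p^{\nu/2}}\,\hphi\Big(\frac{\nu\log p}{2L}\Big)\frac{\log p}L.
\end{multline}
Stirling's formula gives $\frac{\Gamma'}\Gamma(\frac k2+iy)=\log\frac{k-1}2+O(\frac{1+|y|}k)$ for all real $y$. Hence the first term on the right is $\hphi(0)L^{-1}\log\frac{k-1}{4\pi}+O(k^{-1})$. We now average over $f$ and $k$, noting that $\langle\log\frac{k-1}{4\pi}\rangle=L+a_h+O(K^{-2})$ by \eqref{eq:trapezoid}.
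\end{proof}

\section{The Petersson trace formula averaged over the weight}\label{sec:petersson}

To evaluate $A(n)$ we use the Petersson formula \cite[Proposition 14.5]{IK}. For $n\geq1$ and even $k\geq4$ it reads
\begin{equation}\label{eq:petersson}
\sum_{f\in B_k}\omega_f\lambda_f(n)=\delta(n,1)+2\pi i^k\sum_{c\geq1}\frac{S(n,1;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt n}c\Big),
\end{equation}
where $S(n,1;c)$ is the sum of $e((na+\overline a)/c)$ over the invertible classes $a\bmod c$. Trivially $|S(n,1;c)|\leq c$. About the Bessel functions we only need that, for $x>0$ and $\alpha\in\R$,
\begin{equation}\label{eq:bessel facts}
\sum_{\ell\in\Z}J_\ell(x)e^{i\ell\alpha}=e^{ix\sin\alpha},
\qquad |J_\ell(x)|\leq\min\Big(1,\frac{(x/2)^\ell}{\ell!}\Big)\quad(\ell\geq0),
\end{equation}
the series being absolutely convergent (see \cite[Chapter II and \S3.31]{Wa}).

\begin{lemma}\label{lem:bessel}
For $0<x\leq4\pi K^\sigma$, we have
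$$
\langle J_{k-1}(x)\rangle=\frac1Kh\Big(\frac xK\Big)+O\Big(\frac x{K^4}\Big).
$$
\end{lemma}

\begin{proof}
Extend $h$ by zero to $\R$. Detecting the class of $\ell=k-1$ modulo $4$ by additive characters, we get $4H^\pm(K)\langle J_{k-1}(x)\rangle=\sum_{b=0}^3i^{\pm b}V_b$, where
$$
V_b:=\sum_{\ell\in\Z}i^{b\ell}h\Big(\frac\ell K\Big)J_\ell(x)=\int_\R\widehat h(t)\exp\Big(ix\sin\Big(\frac{\pi b}2+\frac{2\pi t}K\Big)\Big)dt
$$
by Fourier inversion and \eqref{eq:bessel facts}. Replacing the sine by its Taylor polynomial of degree $2$ at $\pi b/2$ changes the exponential by $O(x|t|^3/K^3)$. Hence, up to errors $O(x/K^3)$,
$$
V_0=h\Big(\frac xK\Big),\qquad V_2=h\Big(-\frac xK\Big)=0,\qquad V_1=\overline{V_3}=e^{ix}\int_\R\widehat h(t)e^{-2\pi^2ixt^2/K^2}dt.
$$
Since $h$ vanishes near $0$, every polynomial integrates to zero against $\widehat h$. In the last integral we may thus subtract the first $N$ terms of the exponential series, which shows that the integral is $O_N((x/K^2)^N)$. This is $O(x/K^3)$ once $(N-1)(2-\sigma)\geq1$. The lemma follows on dividing by $4H^\pm(K)=K+O(K^{-1})$, since $h(x/K)\ll x/K$.
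\end{proof}

The next estimate will be used for all prime powers alike.

\begin{proposition}\label{prop:petersson}
For $2\leq n\leq K^{2\sigma}$, we have
\begin{equation}\label{eq:A}
\frac{A(n)}{\sqrt n}=\pm\frac{2\pi}{K\sqrt n}\sum_{c\geq1}\frac{S(n,1;c)}c\,h\Big(\frac{4\pi\sqrt n}{cK}\Big)+O\Big(\frac L{K^4}\Big).
\end{equation}
In particular, $A(n)/\sqrt n\ll K^{-2}$.
\end{proposition}

\begin{proof}
For any $n\geq1$, the terms of \eqref{eq:petersson} with $c\geq\sqrt n$ contribute
$$
\ll\frac{(2\pi)^{k-1}}{(k-1)!}\sum_{c\geq\sqrt n}\frac n{c^2}\ll2^{-k}\sqrt n
$$
by \eqref{eq:bessel facts}. The case $n=1$ gives $\Omega_k=1+O(2^{-k})$. The terms with $c<\sqrt n$ have sum $O(\sqrt n)$, so dividing them by $\Omega_k$ also costs $O(2^{-k}\sqrt n)$. For $n\geq2$ we obtain
$$
A(n)=\pm2\pi\sum_{c<\sqrt n}\frac{S(n,1;c)}c\Big\langle J_{k-1}\Big(\frac{4\pi\sqrt n}c\Big)\Big\rangle+O\Big(\frac{\sqrt n}{K^4}\Big).
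$$
We insert Lemma~\ref{lem:bessel}, whose error terms add up to $O(\sum_{c<\sqrt n}\sqrt n/(cK^4))=O(\sqrt n\,L/K^4)$. Finally, $h(4\pi\sqrt n/(cK))$ vanishes unless $c\ll\sqrt n/K$. So the condition $c<\sqrt n$ can be dropped, which proves \eqref{eq:A}, and the sum in \eqref{eq:A} is $O(\sqrt n/K)$, which proves the last claim.
\end{proof}

\section{$1$-level density: A power-saving formula}\label{sec:density}

We now assume the Riemann Hypothesis for Dirichlet $L$-functions. It enters only through the estimate \cite[Theorem 13.7]{MV}
\begin{equation}\label{eq:GRH}
\sum_{p\leq y}\chi(p)\log p=\mathbf 1_{\chi=\chi_0}\,y+O\big(y^{\frac12}\log^2(cy)\big),
\end{equation}
valid for $y\geq2$, $c\geq1$ and every character $\chi\bmod c$, where $\chi_0$ is the principal character.

\begin{lemma}\label{lem:kloosterman}
For $c\geq1$ and $y\geq2$, we have
$$
\sum_{p\leq y}S(p,1;c)\log p=\frac{\mu^2(c)}{\varphi(c)}\,y+O\big(cy^{\frac12}\log^2(cy)\big).
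$$
\end{lemma}

\begin{proof}
The primes dividing $c$ contribute at most $c\log c$ in absolute value. Let $\tau(\chi):=\sum_{a\bmod c}\chi(a)e(a/c)$. By orthogonality of characters,
$$
S(p,1;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\tau(\chi)^2\,\overline\chi(p)\quad(p\nmid c),
\qquad\frac1{\varphi(c)}\sum_{\chi\bmod c}|\tau(\chi)|^2=\varphi(c).
$$
Since $\tau(\chi_0)=\mu(c)$, the claim follows from \eqref{eq:GRH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Only prime powers $p^\nu\leq K^{2\sigma}$ occur in \eqref{eq:averaged explicit}. The term $A(1)=1$, which appears when $\nu=2$, gives the sum over primes in \eqref{eq:power}. There are $O(K^\sigma L)$ other terms with $\nu\geq2$, and each is $O(K^{-2})$ by Proposition~\ref{prop:petersson}. Their total is $O(K^{\sigma-2}L)$.

By \eqref{eq:A}, the terms with $\nu=1$ contribute
\begin{equation}\label{eq:primes}
\mp\frac{2\pi}{KL}\sum_{c\geq1}\frac1c\sum_pF_c(p)S(p,1;c)\log p+O(K^{2\sigma-4}L),
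\end{equation}
where
$$
F_c(y):=\frac1{\sqrt y}\,\hphi\Big(\frac{\log y}{2L}\Big)h\Big(\frac{4\pi\sqrt y}{cK}\Big).
$$
The function $F_c$ is supported on $y\asymp(cK)^2$, satisfies $F_c'(y)\ll y^{-3/2}$, and is identically zero unless $c\ll K^{\sigma-1}$. For such $c$, Lemma~\ref{lem:kloosterman} and summation by parts give
$$
\sum_pF_c(p)S(p,1;c)\log p=\frac{\mu^2(c)}{\varphi(c)}\int_0^\infty F_c(y)\,dy+O(cL^2).
$$
These error terms contribute $O(K^{\sigma-2}L)$ to \eqref{eq:primes}. In the main term, the substitution $y=(cKt/4\pi)^2$ yields
$$
\frac{2\pi}{cK}\int_0^\infty F_c(y)\,dy=\int_0^\infty h(t)\,\hphi\Big(1+\frac{\log(ct/4\pi)}L\Big)dt.
$$
As $K^{-1}$ and $K^{2\sigma-4}$ are at most $K^{\sigma-2}$, this proves \eqref{eq:power}.
\end{proof}

\section{Evaluation of the lower-order terms}\label{sec:expansion}

Both sums in \eqref{eq:power} are covered by the following lemma.

\begin{lemma}\label{lem:expansion}
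Let $m$ be a positive Borel measure on $\R$ such that $D(s):=\int_\R e^{-sv}\,dm(v)$ converges for $\Re(s)>0$. Suppose that $E(s):=D(s)-1/s$ extends holomorphically to $\Re(s)>-\frac12$, and that $E(s)\ll1+|s|$ for $0\leq\Re(s)\leq1$. Write $E(s)=\sum_{j\geq1}d_j(-s)^{j-1}$ near $s=0$. Then, for $u\in\R$ and $J\geq1$,
$$
\frac1L\int_\R\hphi\Big(u+\frac vL\Big)dm(v)=\int_u^\infty\hphi+\sum_{j=1}^J\frac{d_j\,\hphi^{(j-1)}(u)}{L^j}+O_m\Big(\frac1{L^{J+1}}\Big).
$$
\end{lemma}

\begin{proof}
For $0<\eps\leq1$, the definition of $\hphi$ and Fubini's theorem give
$$
\int_\R e^{-\eps v}\hphi\Big(u+\frac vL\Big)dm(v)-\int_0^\infty e^{-\eps v}\hphi\Big(u+\frac vL\Big)dv=\int_\R\phi(x)e(-ux)E\Big(\eps+\frac{2\pi ix}L\Big)dx.
$$
Since $\hphi$ has compact support and $\phi$ decays rapidly, dominated convergence extends this identity to $\eps=0$. The second integral on the left then equals $L\int_u^\infty\hphi$. On the right we insert
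$$
E\Big(\frac{2\pi ix}L\Big)=\sum_{j=1}^Jd_j\Big(\frac{-2\pi ix}L\Big)^{j-1}+O_m\Big(\frac{|x|^J}{L^J}\Big),
$$
which holds for $|x|\leq L$ by Taylor's formula and for $|x|>L$ by the bound on $E$. It remains to use $\int_\R\phi(x)e(-ux)(-2\pi ix)^{j-1}dx=\hphi^{(j-1)}(u)$ and divide by $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma\in[1,2)$ with $\supp(\hphi)\subset[-\sigma,\sigma]$, so that \eqref{eq:power} holds.

For the sum over $p$ we take $u=0$, and let $m$ have mass $(\log p)/p$ at each point $\log p$. Summation by parts gives
$$
D(s)=\sum_p\frac{\log p}{p^{1+s}}=\frac1s+1+(1+s)\int_1^\infty\frac{\theta(t)-t}{t^{2+s}}\,dt,
$$
so the hypotheses of Lemma~\ref{lem:expansion} follow from \eqref{eq:GRH} with $c=1$. The first two terms of \eqref{eq:power} therefore add up to
\begin{equation}\label{eq:at zero}
\hphi(0)+\int_0^\infty\hphi+\sum_{j=1}^J\frac{R_{j,h}\hphi^{(j-1)}(0)}{L^j}+O(L^{-J-1}),
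\end{equation}
where the $R_{j,h}$ are defined by the Taylor series
\begin{equation}\label{eq:R}
\sum_{j\geq1}R_{j,h}s^{j-1}=a_h+1+(1-s)\int_1^\infty\frac{\theta(t)-t}{t^{2-s}}\,dt.
\end{equation}

For the sum over $c$ we take $u=1$ and $m=\sum_c\frac{\mu^2(c)}{\varphi(c)}m_c$, where $m_c$ is the image of the measure $h(t)\,dt$ under $t\mapsto\log(ct/4\pi)$. Now $D(s)=Z(s)\int_0^\infty h(t)(4\pi/t)^s\,dt$, with
\begin{equation}\label{eq:Z}
Z(s):=\sum_{c\geq1}\frac{\mu^2(c)}{\varphi(c)c^s}=\prod_p\Big(1+\frac{p^{-s}}{p-1}\Big)=\zeta(1+s)\prod_p\Big(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\Big).
\end{equation}
Thus $D(s)=\zeta(1+s)G(s)$, where $G$ is holomorphic for $\Re(s)>-\frac12$, bounded for $0\leq\Re(s)\leq1$, and $G(0)=1$. In this strip $\zeta(1+s)-1/s=1-(1+s)\int_1^\infty\{t\}t^{-2-s}\,dt\ll1+|s|$. Hence
$$
E(s)=\Big(\zeta(1+s)-\frac1s\Big)G(s)+\frac{G(s)-1}s
$$
satisfies the hypotheses of Lemma~\ref{lem:expansion}, and the third term of \eqref{eq:power} equals
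\begin{equation}\label{eq:at one}
\mp\int_1^\infty\hphi\pm\sum_{j=1}^J\frac{S_{j,h}\hphi^{(j-1)}(1)}{L^j}+O(L^{-J-1}),
\end{equation}
where
\begin{equation}\label{eq:S}
S_{j,h}:=-d_j=\frac{(-1)^j}{j!}\,\frac{d^j}{ds^j}\Big(sZ(s)\int_0^\infty h(t)\Big(\frac{4\pi}t\Big)^sdt\Big)\bigg|_{s=0}.
\end{equation}
Adding \eqref{eq:at zero} and \eqref{eq:at one} and comparing with \eqref{eq:KS} completes the proof.
\end{proof}

\end{document}
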